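\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{step}{Step}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\NN{\mathbb N}\def\RR{\mathbb R}
\def\QQ{\mathbb Q}\def\TT{\mathbb T}
\def\Oc{\mathcal O}\def\Hc{\mathcal H}\def\Lc{\mathcal L}\def\Pc{\mathcal P}
\def\Gc{\mathcal G}\def\Sb{\bar{\mathcal S}}\def\Lb{\bar{\mathcal L}}
\def\Pb{\bar{\mathcal P}}\def\MM{\mathbf M}\def\EE{\mathsf E}\def\hil{\mathsf h}
\def\mf{\mathfrak m}\def\hf{\mathfrak h}\def\pf{\mathfrak p}\def\vf{\mathfrak v}
\def\Rf{\mathfrak R}\def\Nf{\mathfrak N}\def\Ef{\mathfrak E}\def\Ff{\mathfrak F}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
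\DeclareMathOperator{\KS}{KS}\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coh}{coh}\DeclareMathOperator{\im}{Im}

\title{Perverse schobers and resonant GKZ systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
\v Spenko and Van den Bergh showed that the GKZ system of a quasi-symmetric torus representation is categorified by a perverse schober of window categories, provided the parameter is non-resonant. We remove this hypothesis. For every parameter we construct, after a finite base change, an explicit subschober whose decategorification is the de Rham complex of the GKZ system. The solution complex arises in the same way whenever the rank does not jump, and an example shows that this proviso cannot be dropped. For normal configurations, and for better behaved GKZ systems, the subschobers are given by support conditions. We also determine exactly the parameters for which the original schober suffices.
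\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A perverse schober is a diagram of triangulated categories whose Grothendieck groups describe a perverse sheaf. Through the Riemann--Hilbert correspondence it may therefore categorify a system of differential equations. In \cite{SVdB} this was carried out for quasi-symmetric GKZ systems with non-resonant parameter.

In this paper we treat all parameters. At a resonant parameter the GKZ system need not be simple, it changes under integral shifts of the parameter, and its rank may jump. We show that these phenomena are accounted for by subschobers of the schober of \cite{SVdB}.

\subsection{The GIT schober and the GKZ system}
Let $W=\CC^d$ be a faithful representation of a torus $T$, with weights $b_1,\dots,b_d$. Throughout, $W$ is \emph{quasi-symmetric}: the weights on any line through the origin sum to zero. Put $\TT=(\CC^*)^d$ and $H=\TT/T$. Let $A=(a_1,\dots,a_d)$ be the Gale dual configuration in the cocharacter lattice $N$ of $H$. For a facet $F$ of the cone $\RR_{\ge0}A$ let $m_F$ be its primitive inner normal.

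For $\alpha\in N_\CC$ let $\Pb(\alpha)$ be the GKZ system on the dual torus $T^*$, and let $\bar P(\alpha)$ be its perverse sheaf of solutions. Building on \cite{HLS,SVdB1}, \v Spenko and Van den Bergh define a schober $\Sb^c$ of subcategories of $D^b(\coh W/\TT)$. Specializing its Grothendieck groups at $h\in H$ gives a perverse sheaf $S^c(h)$ on $T^*$. With $\bar\tau$ an explicit translation of $T^*$ (see \S\ref{sec:arr}), their main result is as follows.

\begin{theorem}[{\cite[Theorem 13.1]{SVdB}}]\label{thm:old}
If $\la m_F,\alpha\ra\notin\ZZ$ for every facet $F$, then
\begin{equation}\label{eq:old}
\bar P(\alpha)\cong\bar\tau^*S^c(e^{-2\pi i\alpha}).
\end{equation}
\end{theorem}

The resonant case is left open there. This includes the motivating question \cite[Question 1.5]{SVdB}, which concerns the non-equivariant decategorification $S^c=S^c(1)$.

\subsection{The exact range of validity}
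Call a facet \emph{essential} if it omits at least two of the $a_j$. If no $b_j$ is zero then all facets are essential.

\begin{theorem}[\S\ref{sec:range}]\label{thm:range}
An isomorphism \eqref{eq:old} exists if and only if
\[
\la m_F,\alpha\ra\notin\la m_F,\NN A\ra\qquad\text{for every essential facet }F.
\]
In particular every $S^c(h)$ is a translate of a GKZ perverse sheaf, and
\[
\bar\tau^*S^c\cong\bar P(-a_1-\dots-a_d).
\]
\end{theorem}

\subsection{Main result}
For the other parameters the schober has to be changed. A proper face $F$ of $\RR_{\ge0}A$ gives a torus $H_F=\ZZ F\otimes\CC^*$ with a finite map to $H$. A \emph{resonance} of $h\in H$ is a pair $(F,t)$ with $t\in H_F$ lying over $h$.

To a set $\Rf$ of resonances we attach a subschober $\Sb^\Rf$ of a finite base change of $\Sb^c$. It consists of the objects whose equivariant class vanishes along $\Rf$ (\S\ref{sec:sub}). Let $S^\Rf(h)$ be its decategorification at $h$, so that $S^\emptyset(h)=S^c(h)$.

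If $h=e^{-2\pi i\alpha}$ and $t=e^{-2\pi i\nu}$, we call $(F,t)$ \emph{effective} when $\alpha-\nu\in\NN A+\ZZ F$. This notion depends on $\alpha$ and not only on $h$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $\alpha\in N_\CC$ be arbitrary and put $h=e^{-2\pi i\alpha}$. Let $\Nf$ be the set of non-effective resonances of $h$, and let $\Ef$ be the set of effective resonances $(F,t)$ with $F$ a facet.
\begin{enumerate}
\item $\DR(\Pb(\alpha))\cong\bar\tau^*S^{\Nf^{-1}}(h^{-1})$, where $\Nf^{-1}=\{(F,t^{-1})\mid(F,t)\in\Nf\}$.
\item The Kapranov--Schechtman data of $\bar P(\alpha)$ are the linear dual (\S\ref{sec:KS}) of those of $\bar\tau^*S^\Nf(h)$.
\item If the rank of $\Pb(\alpha)$ is the normalized volume of $A$, then $\bar P(\alpha)\cong\bar\tau^*S^\Ef(h)$.
\end{enumerate}
\end{theorem}

Without the rank hypothesis (3) can fail, whatever set of resonances is used in place of $\Ef$; see Example \ref{ex:jump}. So it is the de Rham complex that is categorified for all $\alpha$.

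In general the categories in $\Sb^\Rf$ are not thick. In the following case they may be replaced by thick subcategories of $\Sb^c$, and no base change is needed.

\begin{corollary}[Corollary \ref{cor:supp}]
Assume that $\NN A$ is normal. For every $\alpha$, the sheaf $\bar P(\alpha)$ is, up to $\bar\tau$, the decategorification at $e^{-2\pi i\alpha}$ of the subschober of $\Sb^c$ consisting of the objects supported on
\[
\{w\in W\mid w^{m_F}=0\text{ for all facets $F$ with }\la m_F,\alpha\ra\in\ZZ_{\ge0}\}.
\]
For the better behaved GKZ system this holds without the normality assumption.
\end{corollary}

\subsection{Discussion}
We know of no earlier extension of Theorem \ref{thm:old} to resonant parameters. The following works are the closest to ours.
\begin{itemize}
\item Borisov and Horja \cite{BH06,BH15} and Han \cite{Han} relate GKZ systems with integral parameter, and their better behaved versions \cite{BH13}, to the K-theory of toric stacks with and without compact support. They do not need quasi-symmetry. They compare solutions near large radius limits, whereas we describe the whole perverse sheaf.
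\item Effective resonances are the elements of the sets $E_F(\alpha)$ by which Saito \cite{Saito} classified GKZ systems. Our support conditions are a K-theoretic counterpart of Steiner's mixed Gauss--Manin systems \cite{Steiner}.
\item For irreducible equations in one variable, Golyshev and Mellit \cite{GM} computed the monodromy from the fact that a balanced product of reciprocal gamma functions has compactly supported Fourier transform. We take from them this idea and the use of Poisson summation. Encoding hypergeometric modules by gamma products is standard, see \cite{LS}.
\item The duality in \S\ref{sec:dual} extends the one in \cite[\S12.1]{SVdB} between $\Sb^c$ and its subschober $\Sb^f$ of objects supported on the nullcone.
\end{itemize}

\subsection{Outline of proof}
At a resonant parameter the monodromy does not determine the perverse sheaf, so we compute the Kapranov--Schechtman data directly. Theorem \ref{thm:old} is not used.

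\begin{step}
We construct the subschobers, compute their Grothendieck groups and prove a duality between them (\S\ref{sec:schober}).
\end{step}
\begin{step}
We solve in hyperfunctions the system obtained by shifting $\alpha$ far into $\RR_{\ge0}A$. A basis consists of the lattice translates of one solution supported on the zonotope that defines the window categories. This identifies the solutions with the dual of $K^0(\Sb^c)$ on a formal neighbourhood of $\alpha$ (Proposition \ref{prop:stable}).
\end{step}
\begin{step}
On that neighbourhood the GKZ system is a submodule of the shifted one. We show that it corresponds to $\Sb^\Nf$ (Proposition \ref{prop:general}), and conclude by duality (\S\ref{sec:main}).
\end{step}

\section{Notation and conventions}
References to \cite{SVdB} follow the numbering of the arXiv version.

\subsection{Setting}
The cocharacter lattices of $T,\TT,H$ form an exact sequence $0\to L\to\ZZ^d\xrightarrow{A}N\to0$. We assume $n:=\operatorname{rk}L\ge1$. The dual sequence is $0\to M\to\ZZ^d\xrightarrow{B}X\to0$. Thus $l_j=\la b_j,l\ra$ for $l\in L$, and $m_j=\la m,a_j\ra$ for $m\in M$. Put $V=X_\RR$, $\hf=N_\CC$, $\mathbf 1=(1,\dots,1)$ and $\mathbf a=\sum_ja_j$.

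Fix sections $\iota$ of $B$ and $\kappa$ of $A$ with orthogonal images. For $s\in\CC^d$ write $s=\xi(s)+\kappa As$, with $\xi(s)\in L_\CC$. Given $\alpha\in\hf$, we denote its maximal ideal by $\mf\subset\CC[\hf]$.

\subsection{The hyperplane arrangement}\label{sec:arr}
For each line $\ell$ spanned by a weight, choose a generator $\varepsilon_\ell$ of $X\cap\ell$. Write $b_j=n_j\varepsilon_\ell$ for the non-zero weights on $\ell$, and let $r_\ell$ be the sum of those $n_j$ which are positive. Put
\[
\Delta=\sum_\ell\Bigl[-\frac{r_\ell}2,\frac{r_\ell}2\Bigr]\varepsilon_\ell,\qquad
x_0=-\frac12\sum_\ell r_\ell\varepsilon_\ell,\qquad
\zeta=\frac1{2\pi i}\sum_{b_j\ne0}(\log|n_j|)\,b_j .
\]
The arrangement $\Hc$ consists of the hyperplanes $x_0+\chi+U$, where $\chi\in X$ and $U\subset V$ is a hyperplane spanned by weights. These are the $X$-translates of the facet hyperplanes of $\Delta$. They cut $V$ into \emph{cells}, ordered by $C'\le C$ if $C'\subset\bar C$. Open cells are called \emph{chambers}.

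For a cell $C$ put $\Lc_C=(x+\Delta)\cap X$ with $x\in C$, and $\Lb_C=B^{-1}\Lc_C$. Then $\Lc_{-C}=-\Lc_C$. Let $\vf$ be the normalized volume of $A$. By \cite[Lemma 13.3, \S4.2]{SVdB},
\begin{equation}\label{eq:union}
\Lc_C=\bigcup_{C_1\ge C}\Lc_{C_1},\qquad|\Lc_{C_1}|=\vf,
\end{equation}
where $C_1$ runs over chambers.

Let $p:V_\CC\to T^*$ be the covering $x\mapsto e^{2\pi i(x+\zeta)}$, and let $\bar\tau$ be multiplication by $e^{-2\pi i\zeta}$. We call a perverse sheaf on $T^*$ \emph{$\Hc$-smooth} if its pullback under $p$ is smooth along the strata of $\Hc_\CC$.

\subsection{Faces and resonances}
A \emph{face} is a proper face of the pointed cone $\RR_{\ge0}A$. We identify it with the set $F$ of indices $j$ such that $a_j$ lies on it. We write $\ZZ F$ and $\CC F$ for the spans of these $a_j$, and put $N_F=N\cap\CC F$. Fix a primitive $m_F\in M$ whose coordinates are zero on $F$ and positive elsewhere.

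Let $y_j$ be the coordinates on $\TT$. Let $\TT^F$ be the subtorus $\{y_j=1\text{ for }j\notin F\}$, whose character lattice is $\ZZ^F$. The map $\TT^F\to H$ factors as a split surjection $\TT^F\to H_F$ followed by an isogeny from $H_F$ onto a subtorus of $H$.

The letter $\Omega$ denotes a non-empty finite union of translates of $\NN A$ in $N$. In \S\ref{sec:gkz} we also allow $\Omega=N$.

\begin{definition}
A \emph{resonance} of $h\in H$ is a pair $(F,t)$, where $F$ is a face and $t\in H_F$ maps to $h$. It is a \emph{facet resonance} if $F$ is a facet. If $h=e^{-2\pi i\alpha}$, write $t=e^{-2\pi i\nu}$ with $\nu\in\CC F/\ZZ F$, so that $\alpha-\nu\in N$. The resonance is \emph{effective} for $(\Omega,\alpha)$ if $\alpha-\nu\in\Omega+\ZZ F$.
\end{definition}

There are finitely many resonances. A facet $F$ carries an effective resonance if and only if $\la m_F,\alpha\ra\in\la m_F,\Omega\ra$.

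\section{The GKZ hypergeometric system}\label{sec:gkz}
\subsection{Gamma products}
Let $v_j$ be the coordinates on $\TT^*$. Let $\Pc_\Omega(\alpha)$ be the $\mathcal D_{\TT^*}$-module with generators $f_\omega$, $\omega\in\Omega$, and relations
\begin{equation}\label{eq:gkz}
\partial_jf_\omega=f_{\omega+a_j},\qquad
\sum_jm_jv_j\partial_jf_\omega=\la m,\alpha-\omega\ra f_\omega\quad(m\in M).
\end{equation}
Let $\Pb_\Omega(\alpha)$ be its pullback along $\iota:T^*\to\TT^*$, and put $\bar P_\Omega(\alpha)=\Sol(\Pb_\Omega(\alpha))[n]$. The de Rham complex $\DR(\Pb_\Omega(\alpha))$ is the Verdier dual of $\bar P_\Omega(\alpha)$.

For $\Omega=\NN A$ this is the GKZ system, and we drop the subscript. The lattice points of $\RR_{\ge0}A$, or of its interior, give the better behaved systems of \cite{BH13,BH15}. Note that $\Pc_{\omega+\Omega}(\alpha)=\Pc_\Omega(\alpha-\omega)$ for $\omega\in N$.

Put
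\[
G(s)=\prod_{j=1}^d\frac1{\Gamma(1+s_j)},\qquad
\MM_\Omega=\bigoplus_{k\in\ZZ^d,\ Ak\in\Omega}\CC\,G(s-k).
\]
For $k\ge k'$ the quotient $G(s-k)/G(s-k')$ is a polynomial with leading monomial $s^{k-k'}$. So the sum is direct, and $\MM_N$ is the increasing union of the modules $\CC[s]G(s+r\mathbf 1)$.

Let $D$ be the ring of differential operators on $T^*$. It is generated by the characters $z^l$, $l\in L$, and the invariant vector fields $\theta_\chi$, $\chi\in X$. The identity
\begin{equation}\label{eq:contig}
s_jG(s-k)=k_jG(s-k)+G(s-k-e_j)
\end{equation}
shows that $\MM_\Omega$ is a $\CC[s]$-module. It becomes a $D\otimes\CC[\hf]$-module if we put $z^lg=g(s-l)$ and $\theta_\chi g=\la\chi,\xi(s)\ra g$, and let $b\in\CC[\hf]$ act as $b(As)$.

\begin{lemma}\label{lem:mellin}
We have $\Pb_\Omega(\alpha)\cong\MM_\Omega/\mf\MM_\Omega$. If $\Omega\ne N$ and this module has rank $\vf$, then $\Tor_1^{\CC[\hf]}(\MM_\Omega,\CC[\hf]/\mf)=0$.
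\end{lemma}
\begin{proof}
The first set of relations in \eqref{eq:gkz} defines a module with basis $v^kf_\omega$, graded by $Ak-\omega\in N$. Since $T^*$ is given by $v^{\kappa\omega}=1$ for $\omega\in N$, pulling back a graded module amounts to taking its degree zero part. By \eqref{eq:contig}, the map $v^kf_{Ak}\mapsto G(s-k)$ identifies this part with $\MM_\Omega$, and $v_j\partial_j$ acts as $s_j$. The second set of relations generates a graded submodule with degree zero part $\mf\MM_\Omega$.

In the same way, the Koszul complex computing $\Tor$ is the degree zero part of the Euler--Koszul complex of $\CC[\Omega]$ with the $v_j$ inverted \cite[\S4]{MMW}. By \cite[Theorems 6.6 and 9.1]{MMW}, the Euler--Koszul complex has no higher homology when the rank takes its generic value, which is $\vf$.
\end{proof}

Below we abbreviate quotients such as $\MM_\Omega/\mf^k\MM_\Omega$ to $\MM_\Omega/\mf^k$.

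\subsection{Common zeros}
For $\eta\in\CC^d$ put $\Oc_\eta=\CC[[s-\eta]]$.

\begin{lemma}\label{lem:ideal}
Let $A\eta=\alpha$. The ideal $\MM_\Omega\Oc_\eta$ is the intersection of the primes $(s_j-\eta_j\mid j\notin F)$ over the faces $F$ with the following property: $e^{-2\pi i\eta}$ lies in $\TT^F$, and its image $t\in H_F$ gives a non-effective resonance $(F,t)$.
\end{lemma}
\begin{proof}
Up to a unit, $G(s-k)$ is the product of the $s_j-\eta_j$ with $\eta_j-k_j\in\ZZ_{<0}$. So we have a squarefree monomial ideal. It is the intersection of those primes $(s_j-\eta_j\mid j\notin I)$ which contain it, where $I$ runs over the subsets with $\eta_j\in\ZZ$ for all $j\notin I$.

Such a prime contains the ideal if and only if no $k\in A^{-1}\Omega$ has $k_j\le\eta_j$ for all $j\notin I$. Equivalently,
\[
\sum_{j\notin I}\eta_ja_j\notin\Omega+\ZZ I.
\]
Let $F$ be the smallest face containing $I$, or the whole cone if there is none. Then $\NN A+\ZZ I=\NN A+\ZZ F$, so the condition is unchanged if $I$ is replaced by $F$. It fails for the whole cone. For a face it says that the resonance given by $\nu=\sum_{j\in F}\eta_ja_j$ is not effective.
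\end{proof}

The next statement is a variant of a result in \cite{SW}.

\begin{lemma}\label{lem:stable}
Put $\MM_r=\MM_{\NN A-r\mathbf a}$. For $r\gg0$ the inclusion $\MM_r\subset\MM_N$ becomes an equality after localization at $\mf$. Hence $\Pb_N(\alpha)\cong\Pb(\alpha+r\mathbf a)$, and this system has rank at least $\vf$.
\end{lemma}
\begin{proof}
Let $\mathfrak b$ be the ideal of all $q\in\CC[s]$ with $qG(s+\mathbf 1)\in\MM_0$. If $g\in\MM_0$ and $g(\eta)\ne0$, then $G(s+\mathbf 1)/g$ is a rational function regular at $\eta$, so $\eta$ is not a zero of $\mathfrak b$. By Lemma \ref{lem:ideal} the zeros of $\mathfrak b$ therefore lie on the countably many hyperplanes $\la m_F,As\ra=c$ with $c\in\ZZ$. Being an algebraic set, they lie on finitely many of them.

Hence some product $b(\beta)$ of factors $\la m_F,\beta\ra-c$ kills $\MM_1/\MM_0$. By translation, $b(\beta+r\mathbf a)$ kills $\MM_{r+1}/\MM_r$. Since $\la m_F,\mathbf a\ra>0$, we have $b(\alpha+r\mathbf a)\ne0$ for $r\gg0$. Finally, a GKZ system has rank at least $\vf$ at every parameter \cite[Theorem 3.5.1]{SST}.
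\end{proof}

\subsection{Singularities}
\begin{lemma}\label{lem:smooth}
Every subquotient of the $D$-module $\MM_\Omega/\mf^k$ is holonomic, and its perverse sheaf of solutions is $\Hc$-smooth.
\end{lemma}
\begin{proof}
The module $\MM_\Omega/\mf^k$ has a finite filtration whose factors are quotients of GKZ systems (for $\Omega=N$ use Lemma \ref{lem:stable}). So a point $(z,\xi)\in T^*\times L_\CC$ of its characteristic variety satisfies $\xi^{l_+}=z^l\xi^{l_-}$ for all $l=l_+-l_-\in L$.

Let $U$ be the span of the $b_j$ with $\xi_j=0$. For $l\in L\cap U^\perp$, quasi-symmetry gives
\[
z^l=\prod_{\xi_j\ne0}\xi_j^{l_j}=\prod_{b_j\ne0}n_j^{l_j}=e^{2\pi i\la x_0+\zeta,l\ra}.
\]
Thus $z\in p(x_0+U_\CC)$, while $\xi$ annihilates $U$. So the characteristic variety lies in the union of the conormal bundles of the flats of the arrangement. Now apply \cite[Theorem 11.3.3, Proposition 8.4.1]{KaS}.
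\end{proof}

\section{Perverse sheaves on affine hyperplane arrangements}
\subsection{Kapranov--Schechtman data}\label{sec:KS}
For a noetherian ring $R$ let $\KS_R$ be the abelian category of the following data. There are finitely generated $R$-modules $E_C$ indexed by the cells. For $C'\le C$ there are maps $\gamma_{C'C}:E_{C'}\to E_C$ and $\delta_{CC'}:E_C\to E_{C'}$, each family being compatible with composition. There is a compatible action $\phi_\chi:E_C\to E_{C+\chi}$ of $X$. The axioms are as follows.
\begin{itemize}
\item[(m)] $\gamma_{C'C}\delta_{CC'}=\mathrm{id}$. Hence $\phi_{C_1C_2}=\gamma_{C'C_2}\delta_{C_1C'}$ does not depend on $C'\le C_1,C_2$.
\item[(i)] $\phi_{C_1C_2}$ is invertible if $C_1,C_2$ are adjacent open cells of the same flat.
\item[(t)] $\phi_{C_1C_3}=\phi_{C_2C_3}\phi_{C_1C_2}$ if $(C_1,C_2,C_3)$ is \emph{collinear}. This means that the three cells have a common lower bound and some segment meets them in this order.
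\end{itemize}

By \cite[Theorem 9.10]{KS} and \cite[\S7]{SVdB}, there is an equivalence $\mathcal F\mapsto\EE(\mathcal F)$ from $\Hc$-smooth perverse sheaves on $T^*$ to $\KS_\CC$. We use two of its properties; see \cite[(0.3)(d), \S4]{KS} and \cite[Proposition 7.2]{SVdB}.
\begin{itemize}
\item[(K1)] The $E_C$ and $\gamma_{C'C}$ are the stalks and generalization maps of the sheaf $\underline H^0_V(p^*\mathcal F)$ on $V$. If $\mathcal F=\Sol(\mathbf N)[n]$ for a $D$-module $\mathbf N$, this is the sheaf of hyperfunction solutions of $\mathbf N$. In that case we write $\EE(\mathbf N)$ for $\EE(\mathcal F)$.
\item[(K2)] On chambers, $E_C$ is the stalk of the local system underlying $p^*\mathcal F$. Let $C_1,C_2$ be adjacent chambers, and let $\lambda\in L$ be a normal to their wall which increases from $C_1$ to $C_2$. Then $\phi_{C_1C_2}$ is parallel transport around the wall through $\la\lambda,\im x\ra>0$.
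\end{itemize}
The direction in (K2) is the convention of \cite{SVdB}. We write $\Res E$ for the part of $E$ consisting of the modules indexed by chambers, with their maps $\phi_{C_1C_2}$ and $\phi_\chi$.

The \emph{linear dual} of $E\in\KS_\CC$ is given by $E^\vee_C=(E_{-C})^*$. Its maps $\gamma,\delta,\phi_\chi$ are the transposes of $\delta,\gamma,\phi_\chi$, respectively.

\subsection{Generation by chambers}
Call $E$ \emph{generated} if every $E_C$ is the sum of the images of the $\delta_{C_1C}$, where $C_1\ge C$ runs over chambers. Call it \emph{cogenerated} if the corresponding maps $\gamma_{CC_1}$ are jointly injective.

\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item $E$ is generated (resp.\ cogenerated) if and only if it has no non-zero quotient (resp.\ subobject) which vanishes on all chambers.
\item If $E$ is generated, its maps $\gamma$ are determined by its maps $\delta$ and the $\phi_{C_1C_2}$ for adjacent chambers.
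\item If $E,E'$ are both generated and cogenerated, every isomorphism $\Res E\cong\Res E'$ extends to an isomorphism $E\cong E'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C'\le C$, and let $C_1\ge C'$ be a chamber. A segment from $C$ to $C_1$ first enters a chamber $C_2\ge C$. By (t),
\[
\gamma_{C'C}\delta_{C_1C'}=\delta_{C_2C}\phi_{C_1C_2},\qquad
\gamma_{C'C_1}\delta_{CC'}=\phi_{C_2C_1}\gamma_{CC_2}.
\]
So the sums of images and the joint kernels in the definitions form subobjects of $E$. This gives (1). The first formula gives (2), because $\phi_{C_1C_2}$ is a product of wall crossings along a generic segment.

In (3), $E_C$ is the image of the matrix $(\phi_{C_1C_2}):\bigoplus E_{C_1}\to\bigoplus E_{C_2}$, indexed by the chambers $\ge C$. The maps $\delta$ and $\gamma$ are induced by inclusions of summands in the source and projections in the target.
\end{proof}

\subsection{Extension of sections}
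\begin{lemma}\label{lem:ext}
Let $E\in\KS_\CC$. Every $e\in E_C$ is the germ of a global section of the sheaf on $V$ defined by the $E_C$ and the $\gamma_{C'C}$.
\end{lemma}
\begin{proof}
Fix $x_*\in C$. Given $x\in V$, subdivide the segment $t\mapsto x_*+t(x-x_*)$ at $0=t_0<\dots<t_r=1$, so that each piece lies in the open star of a cell. Let $C_i$ be the cell met at time $t_i$, and put
\[
e_x=\phi_{C_{r-1}C_r}\cdots\phi_{C_0C_1}e.
\]
By (t) this does not change under refinement, so it is independent of the subdivision. We may thus assume that for $0<i<r$ every hyperplane of $\Hc$ containing $C_i$ contains the whole segment.

For $x'$ close to $x$ the same $t_i$ may be used. They give cells $C'_i\ge C_i$, with $C'_0=C_0$. We claim that $(C_i,C'_i,C'_{i+1})$ is collinear for $i<r$. This is trivial for $i=0$. For $i>0$, a hyperplane containing $C_i$ contains $x_*$, so its equation has the same sign on $C'_i$ and $C'_{i+1}$. Hence a segment from $C_i$ to $C'_{i+1}$ first enters $C'_i$.

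It follows that
\[
\phi_{C'_iC'_{i+1}}\gamma_{C_iC'_i}=\phi_{C_iC'_{i+1}}=\gamma_{C_{i+1}C'_{i+1}}\phi_{C_iC_{i+1}}.
\]
Therefore $e_{x'}=\gamma_{C_rC'_r}e_x$, and $(e_x)_x$ is a section.
\end{proof}

\section{Subschobers of the GIT schober}\label{sec:schober}
\subsection{Reminder}
We recall some facts from \cite[\S\S9--12]{SVdB}. For $\chi\in\ZZ^d$ put $\bar P_\chi=\chi\otimes\Oc_W$. The category $\Sb^c_C$ is the thick subcategory of $D^b(\coh W/\TT)$ generated by the $\bar P_{-\chi}$ with $\chi\in\Lb_C$. The functors $\delta$ are the inclusions, and $\chi$ acts by $(-\chi)\otimes-$.

Put $P_C=\bigoplus_{\chi\in\Lc_C}\bar P_{-\iota\chi}$. The $M$-graded ring $\Lambda_C=\operatorname{End}_{W/T}(P_C)$ has finite global dimension. Hence
\begin{equation}\label{eq:adj}
\gamma_C=\RHom_{W/T}(P_C,-)\otimes^L_{\Lambda_C}P_C
\end{equation}
maps $D^b(\coh W/\TT)$ to $\Sb^c_C$. It is right adjoint to the inclusion, and $\gamma_{C'C}$ is its restriction. A \emph{subschober} is a family of full triangulated subcategories stable under $\delta$, $\gamma$ and the action of the characters.

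We identify $K^0(\coh W/\TT)$ with $\ZZ[y^{\pm}]=\ZZ[y_1^{\pm1},\dots,y_d^{\pm1}]$ by $y^\chi=[\bar P_{-\chi}]$, and we view its elements as functions on $\TT$. Put $R=\ZZ[M]$. From now on $E=K^0(\Sb^c)\in\KS_R$. Thus
\[
E_C=\bigoplus_{\chi\in\Lb_C}\ZZ y^\chi,\qquad\phi_\chi=y^{\iota\chi},\qquad
\EE(\bar\tau^*S^c(h))=E\otimes_{R,h}\CC .
\]

The \emph{Hilbert function} of $f=\sum f_\chi y^\chi$ is $\hil_f(\mu)=\sum_{\chi\le\mu}f_\chi$. If $f=[\Gc]$, this is the Euler characteristic of $\RHom_{W/\TT}(\bar P_{-\mu},\Gc)$. Looking at a minimal exponent shows that a Laurent polynomial with exponents in a given set is determined by its Hilbert function on that set. So, by adjunction,
\begin{equation}\label{eq:hilb}
\text{$\gamma_Cf$ is the unique $f'\in E_C$ with $\hil_{f'}=\hil_f$ on $\Lb_C$.}
\end{equation}
By \eqref{eq:union} and \eqref{eq:hilb}, $E$ is generated and cogenerated.

Fix $h\in H$, and let $(\Oc,\mf)$ be the completed local ring of $H$ at $h$. It is flat over $R$. We put $\Oc[X]=\Oc\otimes_R\ZZ[y^\pm]$ and $\hat E=\Oc\otimes_RE$.

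\begin{lemma}\label{lem:wall}
Let $C_1,C_2,\lambda$ be as in {\rm(K2)}, and put $J=\{j\mid\lambda_j>0\}$. For $f\in\hat E_{C_1}$, the element $\phi_{C_1C_2}f$ is the unique element of $\hat E_{C_2}$ which is congruent to $f$ modulo $(1-y_j)\Oc[X]$ for every $j\in J$.
\end{lemma}
\begin{proof}
The congruences are essentially \cite[Lemma 10.5]{SVdB}. It suffices to check them for $f=y^\chi$ with $\chi\in\Lb_{C_1}\setminus\Lb_{C_2}$. Put $g=y^\chi\prod_{j\in J}(1-y_j)$. By \cite[Lemmas 6.8 and 6.10]{SVdB}, $\lambda>\la\lambda,B\chi\ra$ on $\Lc_{C_2}$, and $f-g\in E_{C_2}$. The function $\hil_g$ is supported on $\chi+\sum_{j\notin J}\NN e_j$, so it vanishes on $\Lb_{C_2}$. Hence $\phi_{C_1C_2}f=f-g$.

For uniqueness, flatness shows that an element divisible by each $1-y_j$, $j\in J$, is divisible by their product. If it is non-zero, its Newton polytope in $V$ therefore has $\lambda$-width at least $\sum_{j\in J}\lambda_j$. This number is the $\lambda$-width of $\Delta$. But $\Lc_{C_2}$ lies in the interior of a translate of $\Delta$.
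\end{proof}

\subsection{Support conditions}
For a set $\Ff$ of faces, let $W_\Ff\subset W$ be the common zero set of the $T$-invariant monomials $w^{m_F}$, $F\in\Ff$. Let $\Sb^\Ff_C$ consist of the objects of $\Sb^c_C$ supported on $W_\Ff$. The functor \eqref{eq:adj} commutes with inverting invariants, so it preserves this condition. Hence $\Sb^\Ff$ is a subschober. If $\Ff$ is the set of all facets, then $W_\Ff$ is the nullcone and $\Sb^\Ff=\Sb^f$.

Let $I_\Ff\subset\ZZ[y^\pm]$ be the ideal of functions vanishing on $\TT^F$ for all $F\in\Ff$.

\begin{proposition}\label{prop:supp}
The Grothendieck group of coherent sheaves on $W/\TT$ supported on $W_\Ff$ maps isomorphically onto $I_\Ff$. The group $K^0(\Sb^\Ff_C)$ maps isomorphically onto $E_C\cap I_\Ff$.
\end{proposition}
\begin{proof}
For $I\subset\{1,\dots,d\}$ let $W_I=\{w_j=0\text{ for }j\in I\}$. Then $W_I\subset W_\Ff$ if and only if $I$ is contained in no $F\in\Ff$. The first group is generated by the twists of the $[\Oc_{W_I}]$ for such $I$. For $j\notin I$ we have $(1-y_j)[\Oc_{W_I}]=[\Oc_{W_{I\cup\{j\}}}]$. So by descending induction the twists $y^\chi[\Oc_{W_I}]$ with $\chi\in\ZZ^I$ suffice.

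The elements $y^\chi\prod_{j\in I}(1-y_j)$, for arbitrary $I$ and $\chi\in\ZZ^I$, form a $\ZZ$-basis of $\ZZ[y^\pm]$. Those with $I\not\subset F$ span the ideal of $\TT^F$. So our generators map to a basis of $I_\Ff$, which proves the first claim.

The functor $\gamma_C$ exhibits $K^0(\Sb^\Ff_C)$ as a retract of this group, so $K^0(\Sb^\Ff_C)$ embeds in $E_C\cap I_\Ff$. Conversely, if $f\in E_C\cap I_\Ff$, then $f=\gamma_Cf$ lies in the image.
\end{proof}

\subsection{Restriction to faces}
Let $F$ be a face. Let $\Lb^F_C$ be the projection of $\Lb_C$ to $\ZZ^F$, and put $Q^F_C=\ZZ[\Lb^F_C]$. This is the image of $E_C$ under restriction to $\TT^F$. Let $M_F\subset\ZZ^F$ be the character lattice of $H_F$, and put $R_F=\ZZ[M_F]$.

\begin{lemma}\label{lem:face}
The set $\Lb^F_C$ is stable under $M_F$. The $Q^F_C$ form a quotient $Q^F$ of $E$, and $Q^F$ is a cogenerated object of $\KS_{R_F}$.
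\end{lemma}
\begin{proof}
Let $U$ be the span of the $b_j$ with $j\notin F$, and choose among them a basis $(b_j)_{j\in I}$ of $U$. These vectors lie on distinct lines. So $\Pi=\sum_{j\in I}[0,1]b_j$ is a Minkowski summand of $\Delta$, say $\Delta=\Pi+\Delta'$.

Let $\mu\in M_F$, extended by zero to $\ZZ^d$. A positive multiple of $\mu$ agrees on $F$ with an element of $M$, so $B\mu\in U$. For $\chi\in\Lb_C$ write $B\chi=x+\pi+x'$ with $x\in C$, $\pi\in\Pi$ and $x'\in\Delta'$. There is $k\in\ZZ^I$ with $\pi+B\mu+Bk\in\Pi$. Then $\chi+\mu+k\in\Lb_C$, which proves the first claim.

For $r\gg0$, the value $\hil_f(\chi+rm_F)$ is the Hilbert function of $f|_{\TT^F}$ at the projection of $\chi$. Also $\Lb_C$ is stable under $m_F$. So \eqref{eq:hilb} shows that $(\gamma_Cf)|_{\TT^F}$ is the unique element of $Q^F_C$ whose Hilbert function agrees with that of $f|_{\TT^F}$ on $\Lb^F_C$. Thus the maps $\gamma$ descend to $Q^F$. They are $R_F$-linear by the first claim, and $Q^F$ is cogenerated by \eqref{eq:union}.
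\end{proof}

For a resonance $(F,t)$ of $h$, let $\Oc_t$ be the completed local ring of $H_F$ at $t$. Then $\Oc_t\cong\Oc/\pf_F$, where $\pf_F$ is the ideal of the image of $H_F$, and $\Oc\otimes_RR_F=\prod_t\Oc_t$.

We say that $f\in\Oc[X]$ \emph{vanishes along} $(F,t)$ if its image in $\Oc_t\otimes_{R_F}\ZZ[\ZZ^F]$ is zero. This ring is a Laurent polynomial ring over $\Oc_t$. So it is equivalent to ask that $f$ vanish on the formal germ of $\TT^F$ at one point over $t$, or at all of them.

For a set $\Rf$ of resonances, the elements of $\hat E$ vanishing along $\Rf$ form the subobject
\[
\hat E^\Rf=\ker\Bigl(\hat E\to\bigoplus_{(F,t)\in\Rf}\Oc_t\otimes_{R_F}Q^F\Bigr).
\]
By Lemma \ref{lem:face} and flatness,
\begin{equation}\label{eq:cogen}
\hat E/\hat E^\Rf\text{ is cogenerated.}
\end{equation}
By Proposition \ref{prop:supp} and flatness,
\begin{equation}\label{eq:sat}
\Oc\otimes_RK^0(\Sb^\Ff)=\hat E^\Rf\quad\text{if $\Rf$ is the set of all resonances $(F,t)$ with $F\in\Ff$.}
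\end{equation}

\subsection{The subschober of a set of resonances}\label{sec:sub}
Supports do not separate resonances on the same face. For this we pass to a cover of $H$. Choose $q\ge1$ with $qN_F\subset\ZZ F$ for all faces $F$. Put $H'=H\times\mu_q$, and map it to $H$ by the $q$-th power of the first coordinate. Choose $h'\in H'$ over $h$ with second coordinate $e^{2\pi i/q}$.

Let $R'$ be the representation ring of $H'$. The completed local ring of $H'$ at $h'$ is again $\Oc$, and it is flat over $R'$.

Define $\Sb'$ in the same way as $\Sb^c$, with $\TT$ replaced by $\TT'=\TT\times_HH'$. The kernel of $H'\to H$ acts trivially on $W$. So $\Sb'$ is a finite direct sum of copies of $\Sb^c$, and $K^0(\Sb')=R'\otimes_RE$. Classes are now functions on $\TT'$. For a resonance $(F,t)$, let $Z_{F,t}$ be the connected component of $\TT^F\times_HH'\subset\TT'$ containing the fibre over $(t,h')$.

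\begin{definition}
$\Sb^\Rf_C$ is the full subcategory of $\Sb'_C$ consisting of the objects whose class vanishes on $Z_{F,t}$ for all $(F,t)\in\Rf$.
\end{definition}

\begin{proposition}\label{prop:sub}
$\Sb^\Rf$ is a subschober of $\Sb'$, and $\Oc\otimes_{R'}K^0(\Sb^\Rf)\cong\hat E^\Rf$.
\end{proposition}
\begin{proof}
Each $Z_{F,t}$ is irreducible. So the classes in the definition form the preimage $E'$ of $\hat E^\Rf$ in $R'\otimes_RE$. This is a subobject, so $\Sb^\Rf$ is a subschober.

By Thomason's theorem \cite[Theorem 2.1, Corollary 2.3]{Thomason}, the objects of an essentially small triangulated category with class in a given subgroup of $K^0$ form a triangulated subcategory whose Grothendieck group is that subgroup. Hence $K^0(\Sb^\Rf)=E'$. By flatness $\Oc\otimes_{R'}E'\subset\hat E^\Rf$.

For the other inclusion, note that $q:N_F\to\ZZ F$ gives a homomorphism from the image of $H_F$ in $H$ back to $H_F$. Its graph is the identity component of $H_F\times_HH'$. This component contains all $q$-th powers, and it maps injectively to $H'$.

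Let $G_{F,t}\subset\TT'$ be the subgroup generated by $Z_{F,t}$. It follows that the points of $G_{F,t}$ with second coordinate $e^{2\pi i/q}$ form exactly $Z_{F,t}$, and that those over $h'$ form exactly the fibre over $(t,h')$. So the base change to $\Oc$ of the representation ring of $G_{F,t}$ is $\Oc_t\otimes_{R_F}\ZZ[\ZZ^F]$. By flatness, the classes which restrict to zero on all the $G_{F,t}$ span $\hat E^\Rf_C$ over $\Oc$. These classes lie in $E'_C$.
\end{proof}

We define $S^\Rf(h)$ by specializing $K^0(\Sb^\Rf)$ at $h'$, and $S^\Ff(h)$ by specializing $K^0(\Sb^\Ff)$ at $h$. Thus
\begin{equation}\label{eq:decat}
\EE(\bar\tau^*S^\Rf(h))=\hat E^\Rf/\mf ,
\end{equation}
independently of $q$ and $h'$.

\subsection{Duality}\label{sec:dual}
Let $\Rf^\perp$ be the set of facet resonances of $h$ which are not in $\Rf$.

\begin{proposition}\label{prop:dual}
There are isomorphisms $\hat E^{\Rf^\perp}_C\cong\Hom_\Oc(\hat E^\Rf_{-C},\Oc)$ under which $\gamma,\delta,\phi_\chi$ correspond to the transposes of $\delta,\gamma,\phi_\chi$.
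\end{proposition}
\begin{proof}
Put $\tr f=\sum_{m\in M}\hil_f(m)y^m$. For the class of a coherent sheaf this is the Hilbert series of its $T$-invariant sections. So $\tr$ is an $R$-linear map from $\ZZ[y^\pm]$ to the fraction field of $R$, and it sends classes supported on the nullcone into $R$. Extend it to $\Oc[X]$. By Proposition \ref{prop:supp} and flatness, $\tr f\in\Oc$ if $f$ vanishes along all facet resonances.

Put $(f,g)=\tr(fg)$. Then $(y^{-\chi},g)=\sum_m\hil_g(\chi+m)y^m$. So \eqref{eq:hilb} gives $(f,\gamma_Cg)=(f,g)$ for $f\in E_{-C}$. By symmetry this yields the required adjunctions.

Put $\hat E^f=\Oc\otimes_RK^0(\Sb^f)$. It is contained in every $\hat E^\Rf$. The classes of the simple graded $\Lambda_C$-modules form a basis of $K^0(\Sb^f_C)$, and their Hilbert functions on $\Lb_C$ are the delta functions \cite[Lemma 12.1]{SVdB}. So the pairing is perfect on $\hat E_{-C}\times\hat E^f_C$ for every $C$.

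Let $\Xi$ be the dual lattice of $\hat E^\Rf_{-C}$. Since $\hat E^f\subset\hat E^\Rf$, we have $\Xi\subset\hat E_C$. A product of elements of $\hat E^\Rf$ and $\hat E^{\Rf^\perp}$ vanishes along all facet resonances, so $\hat E^{\Rf^\perp}_C\subset\Xi$. All associated primes of $\hat E_C/\hat E^{\Rf^\perp}_C$ have height one. It therefore suffices to prove $\Xi=\hat E^{\Rf^\perp}_C$ after localizing at a prime $\pf$ of height one, which we now do.

At most one face has $\pf_F\subset\pf$, and such a face is a facet. The map $\hat E\to\bigoplus_t\Oc_t\otimes_{R_F}Q^F$ is onto, so $\hat E=\hat E^\Rf+\hat E^{\Rf^\perp}$. Write $g\in\Xi$ as $g_1+g_2$ accordingly. Then $g_1=g-g_2$ pairs integrally with $\hat E^\Rf_{-C}$. Since $g_1\in\hat E^\Rf_C$, it also pairs integrally with $\hat E^{\Rf^\perp}_{-C}$. Hence $g_1\in\hat E^f_C$, and $g\in\hat E^{\Rf^\perp}_C$.
\end{proof}

\section{Hyperfunction solutions of the GKZ system}
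From now on $h=e^{-2\pi i\alpha}$, and we substitute $y=e^{-2\pi is}$. This identifies $\Oc$ with the completion of $\CC[\hf]$ at $\mf$, and $\Oc_\eta$ with the completed local ring of $\TT$ at $e^{-2\pi i\eta}$. Put $\Oc_k=\Oc/\mf^k$.

\subsection{Solutions with compact support}
For $g\in\MM_N$ and $\beta\in\hf$ consider the Fourier transform
\[
u_g(x)=\int_{L_\RR}g(\xi+\kappa\beta)\,e^{2\pi i\la x+\zeta,\xi\ra}\,d\xi ,
\]
where the measure gives $L$ covolume one. The next lemma is the several variable form of \cite[\S1]{GM}.

\begin{lemma}\label{lem:PW}
$u_g$ is a distribution on $V$ supported in $\Delta$, and it depends holomorphically on $\beta$. The map $g\mapsto u_g$ is $D\otimes\CC[\hf]$-linear, where $D$ acts on distributions through $p$.
\end{lemma}
\begin{proof}
By the reflection formula and Stirling's formula,
\[
|\Gamma(a+z)\Gamma(b-z)|^{-1}\le K(1+|z|)^Ke^{\pi|\im z|},
\]
locally uniformly in $a,b$. Let $g=G(s-k)$. A line $\ell$ contributes to $g(\xi+\kappa\beta)e^{2\pi i\la\zeta,\xi\ra}$ the factor $\prod_j|n_j|^{n_jz}/\Gamma(c_j+n_jz)$, where $z=\la\varepsilon_\ell,\xi\ra$ and the $c_j$ depend on $\beta$. By the Gauss multiplication formula and quasi-symmetry, this is a function of $\beta$ times a product of $r_\ell$ functions of the above type. Hence
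\begin{equation}\label{eq:PW}
|g(\xi+\kappa\beta)e^{2\pi i\la\zeta,\xi\ra}|\le K(1+|\xi|)^K\exp\Bigl(2\pi\max_{x\in\Delta}\la x,\im\xi\ra\Bigr),
\end{equation}
locally uniformly in $\beta$. Now apply the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hormander}. Linearity follows by differentiating in $x$ and by translating $\xi$ by elements of $L$.
\end{proof}

By Taylor expansion at $\beta=\alpha$ we regard $u_g$ as a distribution with values in $\Oc_k$. For a $\CC$-linear functional $c$ on $\Oc_k[X]$ put
\[
U_c(g)=\sum_{\chi\in X}c\bigl(y^{-\iota\chi}\,u_g(x-\chi)\bigr).
\]
The sum is locally finite, and $U_c$ is a global solution of $\MM_N/\mf^k$. Its germ at $C$ depends only on the restriction of $c$ to $\hat E_{-C}/\mf^k$. We obtain $\Oc$-linear maps
\begin{equation}\label{eq:U}
U:(\hat E/\mf^k)^\vee_C\to\EE(\MM_N/\mf^k)_C ,
\end{equation}
which commute with $\gamma$ and $\phi_\chi$. The sheaf on the left is a product of constant sheaves on the zonotopes $\chi+\Delta$. So its global sections are precisely the functionals $c$.

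Call $c$ a \emph{jet at $\eta$}, where $A\eta=\alpha$, if it comes from a continuous functional on $\Oc_\eta/\mf^k\Oc_\eta$. We denote the latter by $c$ as well. By Krull's intersection theorem, every ideal of $\Oc_k[X]$ is the common kernel of the jets vanishing on it. For a jet, Poisson summation gives
\begin{equation}\label{eq:poisson}
U_c(g)=\sum_{l\in L}c\bigl(g(s+l)\,e^{2\pi i\la x+\zeta,\xi(s)+l\ra}\bigr).
\end{equation}
The $l$-th term is $e^{2\pi i\la x,\xi(\eta)+l\ra}$ times a polynomial in $x$ of bounded degree. By \eqref{eq:PW} its coefficients grow at most polynomially in $l$. By uniqueness of Fourier expansions, such a series vanishes only if all its terms do.

\subsection{The shifted system}
\begin{proposition}\label{prop:stable}
The maps \eqref{eq:U} form an isomorphism in $\KS_\CC$.
\end{proposition}
\begin{proof}
\emph{Global solutions for $k=1$.} Let $K$ be the colimit of the spaces $\EE(\MM_N/\mf)_C^*$ under the transposes of the maps $\gamma$. Its dual is the space of global hyperfunction solutions. There are finitely many cells modulo $X$, so $K$ is a finitely generated $\CC[X]$-module. Transposing $U$ gives a module map $\psi:K\to\CC[X]=\Oc_1[X]$.

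Let $A\eta=\alpha$. The dual of the fibre of $K$ at $e^{-2\pi i\eta}$ consists of the solutions $\Phi$ for which every $e^{-2\pi i\la x,\xi(\eta)\ra}\Phi(g)$ is $X$-periodic. Let $a(g)$ be the mean value of this periodic hyperfunction. The numbers $a(z^lg)$ give all its Fourier coefficients, so $a$ determines $\Phi$. Moreover $a(bg)=b(\eta)a(g)$ for $b\in\CC[s]$. Since $\MM_N$ is an increasing union of cyclic $\CC[s]$-modules, the fibre has dimension at most one.

Some $g\in\MM_N$ has $g(\eta)\ne0$. So by \eqref{eq:poisson}, $U_c\ne0$ when $c$ is evaluation at $\eta$. Thus $\psi$ is bijective on all fibres. It is therefore surjective, hence split, and its kernel has zero fibres. So $\psi$ is an isomorphism, and every global solution is of the form $U_c$.

\emph{Bijectivity.} For $k=1$, Lemma \ref{lem:ext} now shows that \eqref{eq:U} is onto. If $C$ is a chamber, the source has dimension $\vf$, and the target has dimension at least $\vf$ by Lemma \ref{lem:stable}. So \eqref{eq:U} is bijective on chambers. By \eqref{eq:union} it is then injective on every cell.

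For general $k$ the map is injective on the socle, by the case $k=1$. Hence it is injective. The module $\MM_N/\mf^k$ has a filtration by $\dim\Oc_k$ quotients of $\MM_N/\mf$. So the dimension of the target is at most $\dim\Oc_k\cdot|\Lc_C|$, which is the dimension of the source.

\emph{Wall crossing.} Dualizing and passing to the limit over $k$, we obtain on the modules $\hat E_C$ a second structure of an object of $\KS_\Oc$. It has the same $\delta$ and $\phi_\chi$ as $\hat E$. Let $C_1,C_2,\lambda,J$ be as in Lemma \ref{lem:wall}, and let $\phi'$ be the wall crossing from $C_1$ to $C_2$ for the second structure. By Lemma \ref{lem:gen}(2) it remains to show that $\phi'=\phi_{C_1C_2}$. By (K2), $\phi'$ is the transpose of analytic continuation from $-C_2$ to $-C_1$ through $\la\lambda,\im x\ra>0$.

Let $j\in J$, and let $c\ne0$ be a jet at $\eta$ which vanishes on the ideal $(1-y_j)$. Then $\eta_j\in\ZZ$, and $c$ kills the multiples of $s_j-\eta_j$. For fixed $g$ and $l_j\ll0$, the function $g(s+l)$ is such a multiple. So in \eqref{eq:poisson} the values of $l_j$ that occur are bounded below.

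Write $x=x'+tb_j$, with $x'$ in the wall between $-C_2$ and $-C_1$, and integrate \eqref{eq:poisson} against a test function in $x'$. The resulting series in $t$ has frequencies bounded below and coefficients of polynomial growth. So it is the boundary value of a holomorphic function on $\im t>0$. Its real analytic restrictions to small $t<0$ and to small $t>0$ are therefore continuations of each other through the upper half plane. The test function is arbitrary and $\la\lambda,b_j\ra>0$. Hence the germ of $U_c$ at $-C_2$ continues to its germ at $-C_1$.

In other words, $c(\phi'f)=c(f)$ for $f\in\hat E_{C_1}$. So $\phi'f\equiv f$ modulo $1-y_j$ in $\Oc_k[X]$, for all $k$. Since $b_j\ne0$, the $\Oc$-module $\Oc[X]/(1-y_j)$ is free. Hence the congruence holds in $\Oc[X]$, and Lemma \ref{lem:wall} gives $\phi'=\phi_{C_1C_2}$.
\end{proof}

\subsection{The general system}
\begin{proposition}\label{prop:general}
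Let $\Nf$ be the set of resonances which are not effective for $(\Omega,\alpha)$. Then $\EE(\MM_\Omega/\mf^k)\cong(\hat E^\Nf/\mf^k)^\vee$ for all $k\ge1$.
\end{proposition}
\begin{proof}
The functor $\mathbf N\mapsto\EE(\mathbf N)^\vee$ is covariant and exact. Hence $E'=\varprojlim\EE(\MM_\Omega/\mf^k)^\vee$ lies in $\KS_\Oc$, and $E'/\mf^k=\EE(\MM_\Omega/\mf^k)^\vee$. By Proposition \ref{prop:stable}, the inclusion $\MM_\Omega\subset\MM_N$ gives a map $E'\to\hat E$.

This map is injective. Indeed, by Lemma \ref{lem:stable} we may replace $\MM_N$ by some $\MM_r\supset\MM_\Omega$. This module is finitely generated over the noetherian ring $D\otimes\CC[\hf]$, in which $\mf$ is central. By the Artin--Rees lemma, the kernels of $\MM_\Omega/\mf^k\to\MM_r/\mf^k$ form an essentially zero inverse system.

It remains to identify the image. Let $E^{(k)}$ be the image of $E'$ in $\hat E/\mf^k$. The annihilator of $E^{(k)}_C$ consists of the germs at $-C$ of solutions of $\MM_N/(\MM_\Omega+\mf^k\MM_N)$. By Lemmas \ref{lem:smooth} and \ref{lem:ext}, each of these germs extends to a global solution of the same module. By Proposition \ref{prop:stable}, the global solutions are the $U_c$ with $U_c(\MM_\Omega)=0$. These $c$ form the annihilator of the ideal $I_k=\sum_CE^{(k)}_C$ of $\Oc_k[X]$. Hence
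\[
E^{(k)}_C=(\hat E_C/\mf^k)\cap I_k .
\]

We compute $I_k$ by means of jets. If a jet $c$ at $\eta$ kills $\MM_\Omega\Oc_\eta$, then $U_c(\MM_\Omega)=0$ by \eqref{eq:poisson}. Conversely, if $U_c(g)=0$, then the term $l=0$ of \eqref{eq:poisson} vanishes. It is entire in $x$, and putting $x=-\zeta$ gives $c(g)=0$. Since $\MM_\Omega$ is a $\CC[s]$-module, we conclude that a jet at $\eta$ kills $I_k$ if and only if it kills $\MM_\Omega\Oc_\eta$.

So $f\in\hat E_C$ lies in $E'_C$ if and only if its image in $\Oc_\eta$ lies in $\MM_\Omega\Oc_\eta+\mf^k\Oc_\eta$ for all $k$ and all $\eta$ over $\alpha$. By Krull's theorem the term $\mf^k\Oc_\eta$ may be dropped. By Lemma \ref{lem:ideal} the condition then says that $f$ vanishes along $\Nf$.
\end{proof}

\section{The decategorified subschobers and the GKZ system}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $\Omega$ be a non-empty finite union of translates of $\NN A$, let $\alpha\in\hf$, and put $h=e^{-2\pi i\alpha}$. Let $\Nf$ be the set of non-effective resonances of $h$, and let $\Ef=\Nf^\perp$ be the set of effective facet resonances.
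\begin{enumerate}
\item $\DR(\Pb_\Omega(\alpha))\cong\bar\tau^*S^{\Nf^{-1}}(h^{-1})$.
\item $\EE(\bar P_\Omega(\alpha))\cong\EE(\bar\tau^*S^\Nf(h))^\vee$.
\item If $\Pb_\Omega(\alpha)$ has rank $\vf$, then $\bar P_\Omega(\alpha)\cong\bar\tau^*S^\Ef(h)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}
Part (2) is the case $k=1$ of Proposition \ref{prop:general}, combined with \eqref{eq:decat}.

For (3), Lemma \ref{lem:mellin} shows that $\MM_\Omega/\mf^k$ has a filtration by $\dim\Oc_k$ copies of $\MM_\Omega/\mf$. By Proposition \ref{prop:general},
\[
\dim\hat E^\Nf_C/\mf^k=\dim\Oc_k\cdot\dim\hat E^\Nf_C/\mf
\]
for all $k$ and $C$. So every $\hat E^\Nf_C$ is free. Proposition \ref{prop:dual} now gives $(\hat E^\Nf/\mf)^\vee\cong\hat E^\Ef/\mf$, and (3) follows from (2).

Part (1) requires an argument, since linear duality differs from Verdier duality by a twist \cite[Remark 7.3]{SVdB}. Let $\Theta$ be the $\CC$-linear autoequivalence of $\KS_\CC$ given by $(-)^\vee$ followed by Verdier duality. By (2), the de Rham complex has data $\Theta(\hat E^\Nf/\mf)$.

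Writing objects of $\KS_\Oc$ as $\mf$-adic inverse systems, we extend $\Theta$ to an $\Oc$-linear autoequivalence of $\KS_\Oc$. On local systems Verdier duality is the usual duality. So by (K2), $\Res\Theta E'$ is given, naturally in $E'$, by
\[
C\mapsto E'_{-C},\qquad\text{with maps }\phi_{-C_2,-C_1}^{-1}\text{ and }\phi_{-\chi}.
\]
By Lemma \ref{lem:gen}(1), $\Theta$ preserves generated objects and cogenerated objects.

Let $\check E$ be the completion of $E$ at $h^{-1}$, regarded as an object of $\KS_\Oc$ through the inversion of $H$. The substitution $y\mapsto y^{-1}$ maps $\hat E_{-C}$ onto $\check E_C$, and it maps $\hat E^\Nf_{-C}$ onto $\check E^{\Nf^{-1}}_C$. A linear form which increases from $C_1$ to $C_2$ also increases from $-C_2$ to $-C_1$. So by Lemma \ref{lem:wall} the substitution gives an isomorphism $\Res\Theta\hat E\cong\Res\check E$. By Lemma \ref{lem:gen}(3) it extends to an isomorphism $\Theta\hat E\cong\check E$.

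The subobjects $\Theta\hat E^\Nf$ and $\check E^{\Nf^{-1}}$ of $\check E$ agree on chambers, and by \eqref{eq:cogen} both have cogenerated quotients. The image of either one in the quotient by the other vanishes on chambers, so it is zero. Hence the two subobjects are equal. Reducing modulo $\mf$ proves (1).\qed

\subsection{Normal configurations and better behaved systems}
\begin{corollary}\label{cor:supp}
Let $\Omega$ be the set of lattice points in $\RR_{\ge0}A$ (resp.\ in its interior). Let $\alpha$ be arbitrary, and let $\Ff$ be the set of facets with $\la m_F,\alpha\ra\in\ZZ_{\ge0}$ (resp.\ $\ZZ_{>0}$). Then
\[
\bar P_\Omega(\alpha)\cong\bar\tau^*S^\Ff(e^{-2\pi i\alpha}).
\]
In particular, for $\alpha=0$ the two systems are categorified by $\Sb^f$ and $\Sb^c$, respectively.
\end{corollary}
\begin{proof}
The module $\CC[\Omega]$ is maximal Cohen--Macaulay \cite[Theorem 6.3.5]{BrH}. So the rank is $\vf$ for all $\alpha$, by \cite[Theorem 9.1]{MMW}.

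For a facet $F$, the set $\Omega+\ZZ F$ consists of all $\omega\in N$ with $\la m_F,\omega\ra\ge0$ (resp.\ $>0$). Hence $\Ef$ is the set of all resonances $(F,t)$ with $F\in\Ff$. Apply Theorem \ref{thm:main}(3) and \eqref{eq:sat}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}\label{sec:range}
The inessential facets are the complements of the singletons $\{j\}$ with $b_j=0$. Such a $j$ belongs to every other facet. Also $\partial_j$ occurs in no toric relation, so multiplication by $v_j$ gives $\Pc(\alpha)\cong\Pc(\alpha-a_j)$. Subtracting multiples of these $a_j$ from $\alpha$, we may assume that no inessential facet carries an effective resonance. The condition in the theorem then reads $\Ef=\emptyset$.

If $\Ef=\emptyset$, then $\hat E^\Nf=\hat E^f$, which is free of rank $\vf$ on chambers. So the GKZ system has rank $\vf$ by Theorem \ref{thm:main}(2), and Theorem \ref{thm:main}(3) gives \eqref{eq:old}.

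Conversely, assume \eqref{eq:old}. Then the rank is $\vf$, so $\hat E/\mf\cong\hat E^\Ef/\mf$. Composing with the natural map $\hat E^\Ef/\mf\to\hat E/\mf$ gives an endomorphism $\psi$ of $\hat E/\mf$.

We claim that $\psi$ is a scalar. The cells $C$ with $\chi\in\Lc_C$ form the connected set $\chi+\Delta$. So $\psi(y^{\iota\chi})\in\CC[X]$ does not depend on $C$. By equivariance, $\psi$ is multiplication by a Laurent polynomial. This polynomial preserves a non-zero finite dimensional subspace of $\CC[X]$, so it is constant.

Next, $\psi\ne0$. Choose $\lambda\in L$ with $\lambda_j\ne0$ whenever $b_j\ne0$, and put $g=\prod_{\lambda_j>0}(1-y_j)$. The zonotope $\sum_{\lambda_j>0}[0,1]b_j$ is a translate of $\Delta$, so $g\in E_C$ for some $C$. If $F$ is an essential facet, the relation $\sum_{j\notin F}(m_F)_j\lambda_j=0$ forces $\lambda_j>0$ for some $j\notin F$. So $g$ vanishes on $\TT^F$, and $g\in\hat E^\Ef_C$. Its image in $\CC[X]$ is non-zero.

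Hence $\hat E^\Ef/\mf\to\hat E/\mf$ is onto. If $(F,t)\in\Ef$, then every element of the image vanishes at the points of $\TT^F$ over $t$. Monomials do not vanish there. So $\Ef=\emptyset$.

The last assertions of the theorem follow because $\la m_F,\mathbf a\ra>0$ for every facet.\qed

\subsection{Examples}
\begin{example}
Let the weights be $(-1,-1,1,1)$ and let $\alpha=A(-a,-b,c-1,0)$. For a suitable $\iota$ the GKZ system is the Gauss equation with parameters $(a,b,c)$. The four numbers $\la m_F,\alpha\ra$ are $-a$, $-b$, $c-a-1$ and $c-b-1$. So \eqref{eq:old} holds if and only if
\[
a,b\notin\ZZ_{\le0}\qquad\text{and}\qquad c-a,\ c-b\notin\ZZ_{>0}.
\]
For instance, $S^c$ is the solution sheaf for $(a,b,c)=(1,1,1)$. By Corollary \ref{cor:supp}, the parameters $(1,0,0)$ correspond to the objects supported on $w_2w_4=0$, and the parameters $(0,0,1)$ correspond to those supported on the nullcone.
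\end{example}

\begin{example}\label{ex:jump}
We show that the rank hypothesis in Theorem \ref{thm:main}(3) cannot be dropped. Let
\[
b_1=-b_3=(1,1),\qquad b_2=-b_4=(1,-1),\qquad b_5=-b_6=(0,1),
\]
so that $\vf=4$. Let $\alpha=\eta_5a_5+\eta_6a_6$, with $1,\eta_5,\eta_6$ linearly independent over $\QQ$.

The faces carrying a resonance are $\{2,4,5,6\}$, $\{1,3,5,6\}$ and $\{5,6\}$. On each of them the resonances correspond to the torsion elements of $N/\ZZ F$, and only the zero element is effective. The torsion is trivial for the first two faces, and it is $\ZZ/2$ for $F=\{5,6\}$. So $\Nf$ has one element. For this face $\TT^F=H_F$ and $\pf_F$ has height two. Hence $\hat E^\Nf_C\cong\Oc^3\oplus\pf_F$ on chambers, and the GKZ system has rank $5$.

Put $z'=v_1^2v_5/(v_3^2v_6)$ and $z''=v_2^2v_6/(v_4^2v_5)$. With $\theta=z'\partial_{z'}$, the function $v_5^{\eta_5}v_6^{\eta_6}g(z')$ is a solution if
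\[
(2\theta-1)\bigl(\theta+\eta_5+z'(\theta-\eta_6)\bigr)\theta g=0 .
\]
The same holds for $z''$ with $\eta_5$ and $\eta_6$ interchanged. On the region $|z'|,|z''|<1$ of $T^*$ we obtain, up to the common prefactor, a basis of series with leading terms
\[
1,\quad(z')^{1/2},\quad(z'')^{1/2},\quad(z')^{-\eta_5},\quad(z'')^{-\eta_6}.
\]
The fundamental group $X$ of this region acts on them by four distinct characters. The second and third series, say $g'$ and $g''$, span one eigenspace $P_1$.

Suppose that the monodromy representation is $\Xi/\mf$, where $\Xi$ is a representation on a finitely generated torsion free $\Oc$-module of rank at most $4$. Since $\Oc$ is complete, the eigenspace decomposition lifts to $\Xi=\Xi_1\oplus\dots\oplus\Xi_4$, with $\Xi_1/\mf=P_1$. All summands have rank one. The last three are cyclic, hence free, while $\Xi_1$ is not cyclic. So no map $\Xi_1\to\Xi_i$ with $i>1$ is onto, and all such maps vanish modulo $\mf$. Hence $P_1$ is invariant under the whole monodromy.

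Every continuation of $g'$ depends on $z'$ only, so it must then be a multiple of $g'$. Put $\varphi=\theta g'=\sum_{r\ge0}c_r(z')^{r+1/2}$. The function $(\theta+\eta_5+z'(\theta-\eta_6))\varphi$ is a non-zero multiple of $(z')^{1/2}$. So $\varphi$ has trivial monodromy around $z'=-1$. As the singularities are regular, $(z')^{-1/2}\varphi$ is rational, with no finite pole other than $-1$. Thus $(-1)^rc_r$ is eventually a polynomial in $r$. But
\[
-\frac{c_{r+1}}{c_r}=\frac{r+1/2-\eta_6}{r+3/2+\eta_5},
\]
so this polynomial would have degree $-1-\eta_5-\eta_6\notin\ZZ$. This is a contradiction.

Therefore $\EE(\bar P(\alpha))$ is not of the form $E'/\mf$ for any subobject $E'\subset\hat E$. In particular $\bar P(\alpha)\not\cong\bar\tau^*S^\Rf(h)$ for every $\Rf$. Its Verdier dual is nevertheless categorified, by Theorem \ref{thm:main}(1).
\end{example}

\end{document}
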